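\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}

\title{Permanental Point Processes on Real Tori without Large Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand\MA{\operatorname{MA}}
\newcommand\perm{\operatorname{perm}}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Hultgren's theorem that permanental point processes on real tori converge to solutions of Monge-Amp\`ere equations, at positive as well as negative temperature. The processes are compared with finitely many product measures, to which we apply Hoeffding's inequality.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
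In \cite{Berman} Berman showed that solutions of real Monge-Amp\`ere equations on $\R^n$ can be obtained as many-particle limits of permanental point processes. Hultgren \cite{Hultgren} developed a counterpart on the torus $X=\R^n/\Z^n$, where the temperature may also be negative. His main theorem says that the processes converge whenever the equation has exactly one solution.

The proof in \cite{Hultgren} establishes a large deviation principle at zero temperature, transfers it to other temperatures, and then studies the rate function by means of Legendre transforms, Kantorovich duality and weak solutions. Rubinstein \cite{RubinsteinLDP} removed the zero temperature step by comparing the permanent directly with a Wasserstein distance. His is the simplest earlier treatment known to us. It still passes through a large deviation principle on the space of measures, and through the duality theory of optimal transport.

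The proof given here works with potentials throughout. It uses no large deviation theory, entropy, Wasserstein distance or weak solutions, and no functional is differentiated. The only quoted result beyond textbook analysis and probability is the classical solvability of $\det(I+\nabla^2 v)=\rho$ on $X$ (Theorem~\ref{ThmSolv}). It is used once, at negative temperature, where \cite{Hultgren} invokes Caffarelli's regularity theory.

\subsection{Setup}
We identify functions on $X$ with $\Z^n$-periodic functions on $\R^n$. Write $dx$ for Lebesgue measure and $\M_1(X)$ for the probability measures on $X$, with the weak* topology. A function $\phi$ on $X$ is \emph{quasi-convex} if it is twice differentiable and $I+\nabla^2\phi$ is positive definite everywhere. In that case we put
$$ \MA(\phi)=\det(I+\nabla^2\phi)\,dx. $$
Fix $\beta\in\R$ and a measure $\mu_0\in\M_1(X)$ with smooth, strictly positive density. By a \emph{solution} of
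\begin{equation} \MA(\phi)=e^{\beta\phi}\mu_0 \label{EqMA} \end{equation}
we mean a quasi-convex function which satisfies it.

\subsection{Construction of the Point Processes}
For a positive integer $k$, set $N=k^n$ and let $p_1,\ldots,p_N$ be the points of $\frac1k\Z^n/\Z^n$. Define
$$ \Psi_p(x)=\sum_{m\in\Z^n+p}e^{-k|x-m|^2/2} $$
and, for $x=(x_1,\ldots,x_N)\in X^N$,
$$ P_N(x)=\perm\left(\Psi_{p_i}(x_j)\right)=\sum_\sigma\prod_{j=1}^N\Psi_{p_{\sigma(j)}}(x_j), $$
where $\sigma$ runs through the permutations of $\{1,\ldots,N\}$. The point process of \cite{Hultgren} at inverse temperature $\beta$ is the probability measure
$$ \mu_\beta^{(N)}=\frac{P_N^{\beta/k}\,\mu_0^{\otimes N}}{\int_{X^N}P_N^{\beta/k}\,d\mu_0^{\otimes N}}. $$
We write $\Gamma^{(N)}_\beta$ for the law, under $\mu_\beta^{(N)}$, of the empirical measure
$$ \delta^{(N)}(x)=\frac1N\sum_{j=1}^N\delta_{x_j}. $$

\subsection{Main Result}
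The following contains Theorem 1 of \cite{Hultgren}.

\begin{theorem}\label{ThmMain}
Let $\phi_*$ be a solution of \eqref{EqMA}, and put $\mu_*=\MA(\phi_*)$. If $\beta<0$, assume that there is no other solution. Then
$$ \Gamma_\beta^{(N)}\rightarrow\delta_{\mu_*} $$
in the weak* topology of $\M_1(\M_1(X))$. More precisely, for each $f\in C(X)$ and $a>0$ there is $\eta>0$ such that, for all large $N$,
\begin{equation} \mu_\beta^{(N)}\left\{x:\left|\frac1N\sum_{j=1}^N f(x_j)-\int_X f\,d\mu_*\right|\geq a\right\}\leq e^{-\eta N}. \label{EqConc} \end{equation}
\end{theorem}

\subsection{Outline}
\paragraph{The Permanent}
Proposition~\ref{PropEnv} shows that $\frac{1}{kN}\log P_N$ is uniformly close to a minimum of affine functions of $\delta^{(N)}$, indexed by a compact set $K$ of Lipschitz functions. We keep only the largest term of the permanent, an idea found in \cite{Berman,BermanOnnheim,RubinsteinLDP}, and apply duality for the finite assignment problem. The latter is due to Egerv\'ary \cite{Egervary}. We include a proof, using Rockafellar's chain construction \cite{Rockafellar}.

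\paragraph{Product Measures}
The exponential of an affine function of $\delta^{(N)}$ is the density of a product measure. Up to a small exponential factor, $\mu_\beta^{(N)}$ is therefore dominated by one product measure if $\beta\geq0$, and by a finite weighted sum of product measures if $\beta<0$. Decompositions of Gibbs measures into product measures have been studied in general by Eldan and Gross \cite{EldanGross} and by Austin \cite{Austin}. We do not need their results, since here the decomposition is explicit.

\paragraph{The Equation}
The weights in this sum are given by a multiple of the Ding type functional of \cite{Hultgren}. For $\beta<0$ we have to show that the largest weight occurs only at a solution of \eqref{EqMA}. This follows from Theorem~\ref{ThmSolv} and the equality case of Jensen's inequality (Lemma~\ref{LemmaMax}). The argument is one step of the Ricci iteration \cite{RubinsteinIter}, along which such functionals are known to be monotone. See \cite{Hunter} for the real setting.

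\section{Preliminaries: Duality on Real Tori}
\subsection{The $c$-Transform}
Let $d$ be the flat distance on $X$, let $R=\sqrt n/2$ be the diameter of $X$, and put $c=d^2/2$. Then $c$ is $R$-Lipschitz in each variable. For $\phi\in C(X)$ and $\mu\in\M_1(X)$ define
$$ \phi^c(y)=\max_{z\in X}\left(-c(z,y)-\phi(z)\right)=\max_{z\in\R^n}\left(-\frac{|z-y|^2}{2}-\phi(z)\right) $$
and
$$ \xi(\phi)=\int_X\phi^c\,dx,\qquad L(\mu,\phi)=\int_X\phi\,d\mu+\xi(\phi). $$
Every $\phi^c$ is $R$-Lipschitz, being a maximum of such functions. Adding a constant to $\phi$ subtracts it from $\phi^c$ and leaves $L(\mu,\phi)$ unchanged. With respect to the uniform norm, $\xi$ is $1$-Lipschitz and $L(\mu,\cdot)$ is $2$-Lipschitz. The set
$$ K=\{\phi\in C(X):\phi\text{ is $R$-Lipschitz and }\phi(0)=0\} $$
is compact by the Arzel\`a-Ascoli theorem.

\subsection{The Assignment Problem}
\begin{lemma}\label{LemmaAssign}
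For all $x\in X^N$,
$$ \max_\sigma\sum_j-c(x_j,p_{\sigma(j)})=\min_{\phi\in K}\sum_j\left(\phi(x_j)+\phi^c(p_j)\right). $$
\end{lemma}
\begin{proof}
Summing the inequalities $-c(x_j,p_{\sigma(j)})\leq\phi(x_j)+\phi^c(p_{\sigma(j)})$ gives ``$\leq$''. For the converse, relabel the $p_j$ so that the identity permutation is optimal, and put $g_i(z)=c(x_i,p_i)-c(z,p_i)$. Comparing the identity with a cyclic permutation, we get
\begin{equation} g_{i_1}(x_{i_2})+\cdots+g_{i_{m-1}}(x_{i_m})+g_{i_m}(x_{i_1})\leq0 \label{EqCycle} \end{equation}
for distinct indices $i_1,\ldots,i_m$. Define
$$ \phi(z)=\sup\left(g_{i_1}(x_{i_2})+\cdots+g_{i_{m-1}}(x_{i_m})+g_{i_m}(z)\right), $$
where the supremum is over all finite nonempty sequences of indices. If a sequence has a repetition, take $r<s$ with $i_r=i_s$ and $s-r$ minimal. By \eqref{EqCycle}, deleting $i_r,\ldots,i_{s-1}$ does not decrease the sum. So the supremum is a maximum over finitely many sequences, and $\phi$ is $R$-Lipschitz.

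Appending $j$ to a sequence which is optimal at $x_j$ gives $\phi(z)\geq\phi(x_j)+g_j(z)$ for all $z$. In other words,
$$ -c(z,p_j)-\phi(z)\leq-c(x_j,p_j)-\phi(x_j). $$
Hence $\phi(x_j)+\phi^c(p_j)=-c(x_j,p_j)$ for every $j$, and $\phi-\phi(0)\in K$ gives equality in the lemma.
\end{proof}

\subsection{The Monge-Amp\`ere Operator}
The next lemma is the elementary, standard direction of the optimality criterion for transport maps.

\begin{lemma}\label{LemmaCalib}
Let $v$ be quasi-convex and $\mu=\MA(v)$. Then $\mu\in\M_1(X)$, $v-v(0)\in K$, and
$$ L(\mu,v)\leq L(\mu,\phi)\quad\text{for all }\phi\in C(X). $$
\end{lemma}
\begin{proof}
Put $T(z)=z+\nabla v(z)$. For $y\in\R^n$, the function $z\mapsto v(z)+|z-y|^2/2$ is strictly convex and tends to infinity. It therefore has exactly one critical point, which is its minimum. The equation for this point is $T(z)=y$. So $T$ is a bijection of $\R^n$, and for all $z\in\R^n$ and $\phi\in C(X)$,
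\begin{equation} v(z)+v^c(Tz)=-\frac{|z-Tz|^2}{2}\leq\phi(z)+\phi^c(Tz). \label{EqCalib} \end{equation}
Since $T$ commutes with integer translations, it induces a bijection of $X$. Its Jacobian is $\det(I+\nabla^2v)$. The change of variables formula, which holds for injective, everywhere differentiable maps \cite[Theorem 7.26]{Rudin}, gives $T_*\mu=dx$. In particular $\mu\in\M_1(X)$, and integrating \eqref{EqCalib} against $\mu$ gives $L(\mu,v)\leq L(\mu,\phi)$.

Finally, $v(z)\geq-c(z,y)-v^c(y)$ for all $y$, while \eqref{EqCalib} gives the opposite inequality at $y=Tz$. Thus $v=(v^c)^c$, so $v$ is $R$-Lipschitz.
\end{proof}

We will also use the following existence theorem. For smooth $\rho$ it is \cite[Theorem 2.2]{Li}, and the H\"older case rests on Caffarelli's estimates \cite{Caffarelli}. See \cite{Cordero}, or \cite[Theorem 1 and Remark 2]{LiLu}.

\begin{theorem}\label{ThmSolv}
Let $0<\alpha<1$ and let $\rho\in C^{0,\alpha}(X)$ be strictly positive with $\int_X\rho\,dx=1$. Then there is a quasi-convex $v\in C^2(X)$ with $\MA(v)=\rho\,dx$.
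\end{theorem}

\section{The Permanent as an Envelope}
\begin{proposition}\label{PropEnv}
There is a constant $C$, depending only on $n$, such that for all $k$ and all $x\in X^N$,
$$ \left|\frac{1}{kN}\log P_N(x)-\min_{\phi\in K}L\left(\delta^{(N)}(x),\phi\right)\right|\leq\frac{n\log k+C}{k}. $$
\end{proposition}
\begin{proof}
For $z,p\in X$ we have
$$ e^{kc(z,p)}\Psi_p(z)=\sum_{m\in\Z^n+p}e^{-k\left(|z-m|^2/2-c(z,p)\right)}. $$
All exponents are nonpositive and at least one is zero. So the sum is at least $1$ and at most its value for $k=1$. That value is a continuous function of $z-p\in X$, hence bounded by some $C_0=C_0(n)$. Let $M(x)$ be the common value of the two sides in Lemma~\ref{LemmaAssign}. Since $P_N$ has $N!\leq N^N$ terms,
$$ e^{kM(x)}\leq P_N(x)\leq(C_0N)^Ne^{kM(x)}. $$
Thus $\frac1{kN}\log P_N(x)$ differs from $M(x)/N$ by at most $(n\log k+\log C_0)/k$.

The $N$ cubes of side $1/k$ centered at the $p_j$ tile $X$, and $\phi^c$ is $R$-Lipschitz. Hence $\frac1N\sum_j\phi^c(p_j)$ is within $R^2/k$ of $\xi(\phi)$ for every $\phi$. It follows that $M(x)/N$ is within $R^2/k$ of $\min_{\phi\in K}L(\delta^{(N)}(x),\phi)$.
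\end{proof}

\section{Product Measures and the Monge-Amp\`ere Equation}
For $\phi\in C(X)$ put
$$ \mu_\phi=\frac{e^{\beta\phi}\mu_0}{\int_Xe^{\beta\phi}\,d\mu_0},\qquad D(\phi)=\beta\xi(\phi)+\log\int_Xe^{\beta\phi}\,d\mu_0. $$
Both depend continuously on $\phi$. Directly from the definitions,
\begin{equation} e^{\beta NL(\delta^{(N)},\phi)}\,\mu_0^{\otimes N}=e^{ND(\phi)}\,\mu_\phi^{\otimes N} \label{EqProduct} \end{equation}
as measures on $X^N$.

\subsection{The Maximizers of $D$}
\begin{lemma}\label{LemmaMax}
Assume $\beta<0$. If $\phi$ maximizes $D$ on $K$, then $\phi$ differs from a solution of \eqref{EqMA} by a constant.
\end{lemma}
\begin{proof}
The density of $\mu_\phi$ is positive and Lipschitz. By Theorem~\ref{ThmSolv} there is a quasi-convex $v$ with $\MA(v)=\mu_\phi$ and $v(0)=0$. Lemma~\ref{LemmaCalib} gives $v\in K$ and $L(\mu_\phi,v)\leq L(\mu_\phi,\phi)$. Put $h=\beta(v-\phi)$. As $\beta<0$, the last inequality says that $\beta(\xi(v)-\xi(\phi))\geq-\int_Xh\,d\mu_\phi$. Therefore
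$$ 0\geq D(v)-D(\phi)\geq\log\int_Xe^h\,d\mu_\phi-\int_Xh\,d\mu_\phi. $$
By Jensen's inequality the right hand side is positive unless $h$ is constant, since $h$ is continuous and $\mu_\phi$ has full support. As $h(0)=0$, we get $\phi=v$. So $\phi$ is quasi-convex with $\MA(\phi)=\mu_\phi$, and $\phi-\frac1\beta\log\int_Xe^{\beta\phi}\,d\mu_0$ solves \eqref{EqMA}.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}
We recall Hoeffding's inequality \cite{Hoeffding}: if $\mu\in\M_1(X)$, $|f|\leq1$ and $s\geq0$, then
\begin{equation} \mu^{\otimes N}\left\{x:\left|\frac1N\sum_jf(x_j)-\int_Xf\,d\mu\right|\geq s\right\}\leq2e^{-Ns^2/2}. \label{EqHoeffding} \end{equation}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
It is enough to prove \eqref{EqConc}, since every neighborhood of $\mu_*$ contains a finite intersection of sets of the form $\{\mu:|\int f\,d\mu-\int f\,d\mu_*|<a\}$. We may assume $|f|\leq1$. Let $A\subset X^N$ be the event in \eqref{EqConc}, and let $u=\phi_*-\phi_*(0)$. By Lemma~\ref{LemmaCalib} and \eqref{EqMA}, we have $u\in K$ and $\mu_u=\mu_*$.

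Put $K'=\{u\}$ if $\beta\geq0$ and $K'=K$ if $\beta<0$. In both cases $u$ is the only maximizer of $D$ on $K'$. Indeed, for $\beta<0$ a maximizer exists by compactness, and it equals $u$ by Lemma~\ref{LemmaMax} and the uniqueness of $\phi_*$. Set
$$ s(\phi)=\max\left\{0,\ a-\left|\int_Xf\,d\mu_\phi-\int_Xf\,d\mu_*\right|\right\}. $$
Since $s$ is continuous and $s(u)=a>0$, compactness gives
$$ \theta:=\min_{\phi\in K'}\left(D(u)-D(\phi)+\frac{s(\phi)^2}{2}\right)>0. $$

Fix $\epsilon>0$ and a finite $\epsilon$-dense subset $S\subset K$ containing $u$, and let
$$ \ell(x)=\min_{\phi\in S}L\left(\delta^{(N)}(x),\phi\right). $$
By Proposition~\ref{PropEnv}, $|\frac1{kN}\log P_N-\ell|\leq3\epsilon$ on $X^N$ for large $N$. Hence
\begin{equation} \mu_\beta^{(N)}(A)\leq e^{6|\beta|\epsilon N}\,\frac{\int_Ae^{\beta N\ell}\,d\mu_0^{\otimes N}}{\int_{X^N}e^{\beta N\ell}\,d\mu_0^{\otimes N}}. \label{EqRatio} \end{equation}

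We first estimate the numerator. If $\beta\geq0$, then $\beta\ell\leq\beta L(\delta^{(N)},u)$. If $\beta<0$, then $\beta\ell=\max_{\phi\in S}\beta L(\delta^{(N)},\phi)$. In either case \eqref{EqProduct} gives
$$ e^{\beta N\ell}\,\mu_0^{\otimes N}\leq\sum_{\phi\in S\cap K'}e^{ND(\phi)}\,\mu_\phi^{\otimes N}. $$
On $A$ we have $|\frac1N\sum_jf(x_j)-\int f\,d\mu_\phi|\geq s(\phi)$. So by \eqref{EqHoeffding} the numerator is at most
$$ \sum_{\phi\in S\cap K'}2e^{N(D(\phi)-s(\phi)^2/2)}\leq2|S|\,e^{N(D(u)-\theta)}. $$

For the denominator, let $B$ be the set of $x\in X^N$ such that
$$ \left|\frac1N\sum_j\phi(x_j)-\int_X\phi\,d\mu_*\right|\leq\epsilon\quad\text{for all }\phi\in S. $$
By the law of large numbers, $\mu_*^{\otimes N}(B)\geq1/2$ for large $N$. On $B$, Lemma~\ref{LemmaCalib} applied to $u$ gives, for every $\phi\in S$,
$$ L(\delta^{(N)},\phi)\geq L(\mu_*,\phi)-\epsilon\geq L(\mu_*,u)-\epsilon\geq L(\delta^{(N)},u)-2\epsilon. $$
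As $u\in S$, this means $|\ell-L(\delta^{(N)},u)|\leq2\epsilon$ on $B$. Restricting the integral to $B$ and using \eqref{EqProduct}, we see that the denominator is at least $\frac12e^{N(D(u)-2|\beta|\epsilon)}$.

Inserting both bounds in \eqref{EqRatio}, we obtain
$$ \mu_\beta^{(N)}(A)\leq4|S|\,e^{-N(\theta-8|\beta|\epsilon)} $$
for large $N$. Since $\theta$ does not depend on $\epsilon$, and $S$ does not depend on $N$, this proves \eqref{EqConc} for every $\eta\in(0,\theta)$.
\end{proof}

\begin{remark}
For $\beta\geq0$ the proof does not use Theorem~\ref{ThmSolv}, and it gives $\theta=a^2/2$ when $|f|\leq1$. This is Hoeffding's exponent for independent points.
\end{remark}

\begin{remark}
The large deviation principle of \cite{Hultgren} is not needed above, but it can be recovered from Proposition~\ref{PropEnv}. The function $\mu\mapsto\min_{\phi\in K}L(\mu,\phi)$ is continuous. By Kantorovich duality it equals $-W^2(\mu,dx)$, where $W^2$ is the optimal transport cost for $c$. Sanov's theorem and Varadhan's lemma \cite{DemboZeitouni} then give the principle with speed $N$ and, up to an additive constant, rate function $\beta W^2(\cdot,dx)+\operatorname{Ent}_{\mu_0}$. This is essentially the route of \cite{RubinsteinLDP}.
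\end{remark}

\end{document}
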